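\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Diam}{\textnormal{\textsc{Diam-Cluster-Completion}}}
\newcommand{\Rad}{\textnormal{\textsc{Rad-Cluster-Completion}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\quad}

\title{Clusters of Small Radius or Diameter in Incomplete Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given binary vectors with missing entries, we ask whether $k$ of them can be completed to a cluster of diameter, or of radius, at most $r$. Eiben, Ganian, Kanj, Ordyniak and Szeider proved that the diameter problem is fixed-parameter tractable in $r+\lambda$, where $\lambda$ measures the missing entries. They left the radius problem open for the parameters $r+\lambda$ and $k+\lambda$, even on complete data. We settle both cases: it is fixed-parameter tractable in $r+\lambda$, and W[1]-hard in $k$ already for $\lambda=0$. In particular, \textsc{Closest String with Outliers} over an alphabet of size $q$ can be solved in $q^{O(r)}$ times polynomial time. For the diameter problem we lower the dependence on $r$ from $2^{r^{O(r)}}$ to $2^{2^{r}r^{O(1)}}$, and show that $2^{(2-\varepsilon)^r}$ is impossible under the Satisfiability Hypothesis.
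\end{abstract}

\section{Introduction}

Let $M$ be a multiset of $n$ vectors in $\{0,1,\square\}^d$, the rows of a matrix in which $\square$ marks a missing entry, and let $k,r\in\mathbb N$. The problem \Diam{} asks whether some $k$ rows can be completed so that their pairwise Hamming distances are at most $r$. The problem \Rad{} asks whether some $k$ rows can be completed so that they lie in a Hamming ball of radius $r$, whose center need not be a row. On complete data, the latter is known as \textsc{Closest String with Outliers}~\cite{BM,BS}.

Eiben et al.~\cite{EGKOS} studied both problems with respect to $k$, $r$ and the \emph{deletion distance to near-completion} $\lambda$. This is the least integer such that, with at most $\lambda$ exceptions, every row has at most $\lambda$ missing entries. Their main theorem states that \Diam{} is fixed-parameter tractable (FPT) in $r+\lambda$. For \Rad{} with the same parameter they obtained an approximation scheme, and an exact algorithm whose running time has the factor $n^{O(\log r)}$. They asked whether \Rad{} is FPT in $r+\lambda$ or in $k+\lambda$, and noted that neither answer was known for $\lambda=0$.

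\head{Results and Techniques.}
Our main contribution is to extend their tractability theorem from diameter to radius. We also answer their second question and improve the diameter algorithm; see Table~\ref{tab}. Together with the results of~\cite{EGKOS}, this classifies both problems for every combination of $k$, $r$ and $\lambda$. Unless $\mathrm{FPT}=\mathrm{W}[1]$, each is FPT exactly when the combination includes both $r$ and $\lambda$. All our algorithms and reductions are deterministic.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Problem & Parameter & Eiben et al.~\cite{EGKOS} & This paper\\
\midrule
Diameter & $r+\lambda$ & FPT, branching $2^{O(r^{2r+1}(r\log r+\lambda))}$ & $2^{O(2^r r^4+(r+1)\lambda)}$\\
Radius & $r+\lambda$ & XP; FPT open & $(\lambda+2)^{O(r)}(r+2)^{O(\lambda)}$\\
Radius & $k+\lambda$ & XP; FPT open & W[1]-hard, even for $\lambda=0$\\
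\bottomrule
\end{tabular}
\caption{Previous and new bounds, omitting factors polynomial in the input size.}
\label{tab}
\end{table}

\noindent\textbf{(1)}\quad We solve \Diam{} in time $2^{O(2^rr^4+(r+1)\lambda)}(nd)^{O(1)}$ (Theorem~\ref{thm:diam}). The algorithm retains two ideas of~\cite{EGKOS}: guessing a farthest pair, and branching on frequent sets of coordinates. It measures progress by a closure operator in place of a family of sunflower cores, which reduces the branching depth from $r^{2r+1}$ to $O(r^22^r)$.

\smallskip\noindent\textbf{(2)}\quad The term $2^r$ in this exponent cannot be replaced by $(2-\varepsilon)^r$ under the Satisfiability Hypothesis, even on complete data (Theorem~\ref{thm:diamlb}).

\smallskip\noindent\textbf{(3)}\quad We show that \Rad{} is FPT in $r+\lambda$, over any alphabet of bounded size (Theorem~\ref{thm:rad}). On complete binary data the running time is $2^{O(r)}(nd)^{O(1)}$. The earlier algorithm approaches the center in about $\log r$ halving steps and pays a factor $n$ for each. We charge a step only the size of the multiset it chooses from, divided by the number of good choices. We then find a sequence of steps whose charges telescope to $2^{O(r)}n$.

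\smallskip\noindent\textbf{(4)}\quad We prove that \Rad{} is W[1]-hard in $k$ on complete binary data (Theorem~\ref{thm:radk}).

\head{Related Work.}
The radius problem with $k=n$ and complete data is \textsc{Closest String}. It is NP-hard~\cite{FL} and FPT in $r$~\cite{GNR}. Ma and Sun~\cite{MS} solved it in $q^{O(r)}$ times polynomial time for alphabet size $q$; see Fischer and Habib~\cite{FH} for recent progress on the binary case. The halving argument that we use appears in~\cite{MS} and in Marx's work on \textsc{Closest Substring}~\cite{Marx}. Missing entries, still with $k=n$, were treated in~\cite{HR,KFN}. With outliers, a bound on the alphabet is needed, since the problem is otherwise W[1]-hard in $r$~\cite{BM}. Boucher, Lo and Lokshtanov~\cite{BLL} proved hardness results for the variant that bounds the \emph{sum} of the distances. Our reduction in (4) borrows their idea of detecting an edge through a doubled step of a random walk.

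The sequences that bound the branching depth in (1) are the semi-ladders of Fabia\'nski et al.~\cite{FPST}, which Ne\v{s}et\v{r}il et al.~\cite{NOPZ} used to find cliques in powers of sparse graphs. Set-pair inequalities were used to generate maximal intersecting families by Balogh et al.~\cite{BDDLS}. Alon, Jin and Sudakov~\cite{AJS} applied them to Hamming balls of radius $r$ and proved that the Helly number of these balls is $2^{r+1}$. The last step of the reduction in (2) is a variant of Alon's clique covers for complements of bounded-degree graphs~\cite{Alon}.

\section{Preliminaries}

\head{Vector Terminology.}
For vectors $x,y$, let $\Delta(x,y)$ be the set of coordinates in which both are known and they differ, and let $\delta(x,y)=|\Delta(x,y)|$. The inequality $\delta(x,z)\le\delta(x,y)+\delta(y,z)$ holds whenever $y$ is complete. A complete vector $c$ \emph{covers} a row $x$ if $\delta(x,c)\le r$. Thus \Rad{} asks for a center that covers $k$ rows.

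We fix a multiset $D$ of at most $\lambda$ rows such that all other rows, called \emph{ordinary}, have at most $\lambda$ missing entries. It can be found by sorting the rows by their number of missing entries. Rows are always counted with multiplicity. Our algorithms compute the maximum size of a cluster, and to \emph{guess} an object means to try all possibilities for it. Logarithms have base $2$.

\head{Parameterized Complexity.}
For the classes FPT, XP and W[1] we refer to~\cite{CFK}. The \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH} states that for no $\varepsilon>0$ can CNF-SAT on inputs of length $L$ be solved in time $O(2^{L^{1-\varepsilon}})$. We do not use the stronger Exponential Time Hypothesis, of which refutations have been announced; see~\cite{MIT,KPSXZ}.

\head{Two Known Results.}
We need a set-pair inequality and the rearrangeability of the Bene\v{s} network.

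\begin{theorem}[F\"uredi~\cite{Furedi}]\label{thm:furedi}
Let $A_1,\dots,A_m$ be sets of size $a$, let $B_1,\dots,B_m$ be sets of size $b$, and let $0\le t\le\min\{a,b\}$. If $|A_i\cap B_i|\le t$ for all $i$ and $|A_i\cap B_j|>t$ for all $i<j$, then $m\le\binom{a+b-2t}{a-t}$.
\end{theorem}

\begin{theorem}[Bene\v{s}~\cite{Benes}, Waksman~\cite{Waksman}]\label{thm:benes}
Given a permutation $\pi$ of $\{0,1\}^m$, one can compute in time $2^{O(m)}$ permutations $\pi_0=\mathrm{id},\pi_1,\dots,\pi_{2m-1}=\pi$ such that $\pi_{j-1}(a)$ and $\pi_j(a)$ differ in at most one bit, for all $a$ and $j$.
\end{theorem}

\section{DIAM-Clusters in Incomplete Data}

In this section we identify a complete vector with the set of its $1$-coordinates.

\subsection{\Diam{} Parameterized by $r+\lambda$}

\subsubsection{The Closure of a Cluster}

Let $\BB$ be the family of subsets of $[d]$ of size at most $r$. For $Q\subseteq\BB$ put
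\[
N(Q)=\{y\in\BB:\delta(x,y)\le r\text{ for all }x\in Q\},\qquad \cl(Q)=N(N(Q)).
\]
The operator $\cl$ is monotone and idempotent, and $Q\subseteq\cl(Q)$. If $Q$ has diameter at most $r$, then $Q\subseteq N(Q)$, hence $\cl(Q)\subseteq N(Q)$, and so $\cl(Q)$ has diameter at most $r$ too. Let $h=(r+1)^22^{r+2}$.

\begin{lemma}\label{lem:ladder}
If $x_1,\dots,x_m\in\BB$ and $x_i\notin\cl(\{x_1,\dots,x_{i-1}\})$ for all $i$, then $m\le h$.
\end{lemma}
\begin{proof}
For each $i$ there is $y_i\in\BB$ with $\delta(x_i,y_i)>r$ and $\delta(x_j,y_i)\le r$ for all $j<i$. Fix $a,b\in\{0,\dots,r\}$ and consider the indices with $|x_i|=a$ and $|y_i|=b$. Two sets of these sizes are at distance more than $r$ exactly when they share at most $t=\lceil(a+b-r)/2\rceil-1$ elements. If there are at least two such indices, then $0\le t<\min\{a,b\}$. Since $a+b-2t\le r+2$, Theorem~\ref{thm:furedi} allows at most $2^{r+2}$ of them.
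\end{proof}

Whether $x\in\cl(Q)$ can be decided by searching for $y\in N(Q)$ with $\delta(x,y)>r$. With $J=x\cup\bigcup Q$, only $y\cap J$ and $|y\setminus J|$ matter. For $|Q|\le h$ the test therefore takes time $2^{O(r^2)}d^{O(1)}$.

\subsubsection{Growing the Closure}

Fix a maximum cluster $P\subseteq M$, with completions $x^*$ for $x\in P$, and let $P^*$ be the family of these completions. Assume for now that $P$ contains an ordinary row. Choose ordinary rows $u,v\in P$, possibly equal, that maximize $\rho=\delta(u^*,v^*)$. We guess $u^*$ and $v^*$ among at most $n^24^\lambda$ possibilities and flip coordinates so that $v^*=\emptyset$. Then $|u^*|=\rho\le r$ and $P^*\subseteq\BB$.

Given $Q\subseteq\BB$, call an ordinary row \emph{settled} if it has a completion in $\cl(Q)$. Call a completion of an ordinary row \emph{admissible} if it lies in $N(Q)$ and is within distance $\rho$ of both $u^*$ and $v^*$. Let $W$ consist of the unsettled ordinary rows that have an admissible completion. Each ordinary row has at most $(\lambda+1)^r$ completions in $\BB$, so $W$ can be computed by enumeration.

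\begin{lemma}\label{lem:dense}
Suppose that $Q\subseteq\cl(P^*)$ and that some ordinary row of $P$ is unsettled. Then $x^*$ is admissible for every ordinary $x\in P$, and $|P\cap W|\ge |W|/(2^r(\lambda+1))>0$.
\end{lemma}
\begin{proof}
Since $\cl(P^*)$ has diameter at most $r$, so does $Q$, and $P^*\subseteq N(Q)$. With the choice of $\rho$, this gives the first claim. Hence $a=|P\cap W|\ge1$. If $f$ ordinary rows are settled, then $|P|\le f+a+\lambda$.

Give each row of $W$ an admissible completion $y$. Adding the inequalities $\delta(y,u^*)\le\rho$ and $\delta(y,v^*)\le\rho$ yields $|y\setminus u^*|\le\rho/2$. At least $|W|/2^r$ of these completions have the same intersection with $u^*$, so they are pairwise within distance $\rho$. They lie in $N(Q)$, so they are also within distance $r$ of every member of $\cl(Q)$. Together with the settled rows they form a cluster, and thus $|P|\ge f+|W|/2^r$. We conclude that $|W|/2^r\le a+\lambda\le a(\lambda+1)$.
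\end{proof}

Let $\beta=2^r(\lambda+1)^{r+1}(r+1)^{r+1}$. The set $T$ in the next proof is chosen as is usual for spread families (cf.~\cite{ALWZ}).

\begin{lemma}\label{lem:branch}
Given $Q$ with $|Q|\le h$, one can compute in time $2^{O(r^2)}(\lambda+1)^{O(r)}(nd)^{O(1)}$ a list of at most $2^r\beta$ members of $\BB\setminus\cl(Q)$. Under the hypothesis of Lemma~\ref{lem:dense}, one of them lies in $\cl(P^*)$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the multiset of all admissible completions of rows of $W$. Then $|\Omega|\le(\lambda+1)^r|W|$, and no member of $\Omega$ lies in $\cl(Q)$. If $\Omega$ is empty, return the empty list. Otherwise call a pair $(T,t)$ \emph{frequent} if at least $|\Omega|/\beta$ members of $\Omega$ have size $t$ and contain $T$. Each member has at most $2^r$ subsets, so at most $2^r\beta$ pairs are frequent. For each of them, list one member of $\Omega$ that has size $t$ and contains $T$.

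Now assume the hypothesis of Lemma~\ref{lem:dense}. Among the completions $x^*$ with $x\in P\cap W$, choose a multiset $F$ of at least $|P\cap W|/(r+1)$ that have a common size $t$. Let $\deg(T)$ count the members of $F$ containing $T$, and let $T$ be inclusion-maximal with $\deg(T)\ge|F|(r+1)^{-|T|}$. Then $|T|\le r$, so $\deg(T)\ge|\Omega|/\beta$ by Lemma~\ref{lem:dense}. Thus $(T,t)$ is frequent; let $x$ be the set listed for it.

Consider any $y\in N(P^*)$. By maximality, $\deg(T\cup\{e\})<\deg(T)/(r+1)$ for each $e\in y\setminus T$. As $|y|\le r$, some $z\in F$ contains $T$ and avoids $y\setminus T$. Then $|x|=|z|$ and $|x\cap y|\ge|z\cap y|$, so $\delta(x,y)\le\delta(z,y)\le r$. Hence $x\in\cl(P^*)$.
\end{proof}

\subsubsection{Including the Deletion Set}

For $I\subseteq[d]$, the procedure $\mathrm{Finish}(I)$ runs through all families $Q\subseteq\BB$ of diameter at most $r$ that consist of at most $h$ subsets of $I$. For each one, it counts the rows that have a completion in $\cl(Q)$; for rows of $D$ it tries only completions contained in $I$. Every count is the size of a cluster.

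If $K\subseteq\BB$ is any family of subsets of $I$ of diameter at most $r$, then $\mathrm{Finish}(I)$ considers some $Q$ with $\cl(Q)=\cl(K)$. Indeed, start with $Q=\emptyset$ and add members of $K\setminus\cl(Q)$ while there are any. By Lemma~\ref{lem:ladder} this stops within $h$ steps.

\begin{theorem}\label{thm:diam}
\Diam{} can be solved in time $2^{O(2^rr^4+(r+1)\lambda)}(nd)^{O(1)}$.
\end{theorem}
\begin{proof}
First suppose that $P$ contains an ordinary row. After guessing $u^*$ and $v^*$, we explore a search tree with root $Q=\emptyset$. The children of $Q$ are the families $Q\cup\{x\}$ with $x$ in the list of Lemma~\ref{lem:branch}. By Lemma~\ref{lem:ladder} the depth is at most $h$. At each node we call $\mathrm{Finish}(I)$, where $I$ consists of $\bigcup Q$ and the known $1$-coordinates of those rows of $D$ that have at most $r$ of them. Thus $|I|\le r(h+\lambda)$.

By Lemma~\ref{lem:branch}, some node $Q\subseteq\cl(P^*)$ settles all ordinary rows of $P$. For its set $I$, let $K=Q\cup\{z^*\cap I:z\in P\cap D\}$. This is the restriction to $I$ of a subfamily of $\cl(P^*)$, so it has diameter at most $r$. Each $z^*\cap I$ is a completion of $z$, and $\cl(K)\supseteq\cl(Q)$. Hence $\mathrm{Finish}(I)$ finds a cluster of size $|P|$.

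Now suppose that $P\subseteq D$. We guess $P$ and discard all other rows. A coordinate in which no two known entries differ can be completed unanimously, so we delete it. In every remaining coordinate, some member of $P^*$ differs from a fixed one, so at most $r\lambda$ coordinates remain. We guess that fixed member among $2^{r\lambda}$ possibilities and make it $\emptyset$ by flipping coordinates. Then we call $\mathrm{Finish}$ on all remaining coordinates, which succeeds with $K=P^*$.

The guesses contribute a factor $2^{O((r+1)\lambda)}n^2$. For $r=0$ everything else is polynomial. For $r\ge1$, the search tree and the calls to $\mathrm{Finish}$ contribute $2^{O(A(r+\log(\lambda+2)))}(nd)^{O(1)}$, where $A=2^rr^3$. Finally,
\[
A\log(\lambda+2)=A\log\frac{\lambda+2}{A}+A\log A\le\lambda+2+O(Ar).\qedhere
\]
\end{proof}

\subsection{A Matching Lower Bound for the Parameter $r$}

\begin{theorem}\label{thm:diamlb}
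\textsc{Independent Set} on $N$-vertex graphs of maximum degree $3$ reduces in polynomial time to \Diam{} with $\lambda=0$ and $r\le(1+o(1))\log N$. Consequently, under SH there is no algorithm with running time $2^{O((2-\varepsilon)^r)}(nd)^{O(1)}$ for any $0<\varepsilon<1$, even on complete data.
\end{theorem}
\begin{proof}
Let $G$ be the input graph, $b=\lceil\sqrt{\log N}\rceil$ and $m=b^2$. We subdivide $G$, and then represent its vertices by sets that are disjoint exactly for adjacent vertices.

\emph{Addresses.} Give the vertices of $G$ distinct addresses $\alpha(v)\in\{0,1\}^m$. Orient the edges and greedily partition them into five matchings. For each matching, choose a permutation $\pi$ of $\{0,1\}^m$ that maps $\alpha(u)$ to the bitwise complement of $\alpha(v)$ for each of its edges $(u,v)$, and apply Theorem~\ref{thm:benes}. Replace the edge $(u,v)$ by a path $u=w_0,\dots,w_{2m-1}=v$. Let $\alpha(w_j)$ be $\pi_j(\alpha(u))$ for even $j$, and the complement of this string for odd $j$. This agrees with the addresses of $u$ and $v$.

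The resulting graph $H$ has maximum degree at most $3$. Its independence number exceeds that of $G$ by exactly $(m-1)|E(G)|$. Addresses of adjacent vertices are complementary except in at most one bit, and each address is used at most $10m$ times.

\emph{Sets that are disjoint on edges.} Cut each address into $b$ digits of $b$ bits. Choose an even $c=b+O(\log b)$ with $\binom{c}{c/2}\ge2^b$. Let $\varphi$ be an injection from $\{0,1\}^b$ to the $(c/2)$-subsets of $[c]$ that maps complementary digits to complementary sets. Let $J(w)\subseteq[b]$ be the set of positions at which the digit of $w$ is not complementary to that of some neighbor. Then $|J(w)|\le3$. Put
\[
A_w=\{(j,e): j\in[b]\setminus J(w),\ e\in\varphi(\alpha(w)_j)\}.
\]
Let $H'$ join distinct vertices $w,w'$ whenever $A_w\cap A_{w'}=\emptyset$. This happens exactly when their digits are complementary outside $J(w)\cup J(w')$. Thus $H\subseteq H'$, and the maximum degree $\Delta'$ of $H'$ is at most $10m(b+1)^62^{6b}=2^{O(b)}$.

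\emph{Removing the extra edges.} Greedily color $H$ with ten colors so that vertices within distance two get different colors. For two color classes $V_i,V_j$ with $i<j$, each component of $H[V_i\cup V_j]$ is a vertex or an edge. Greedily label these components with strings of $\lceil\log(2\Delta'+1)\rceil=O(b)$ bits, so that distinct components joined by an edge of $H'$ get different labels. For each bit position and each $\xi\in\{0,1\}$, take the vertices of $V_i$ whose label has $\xi$ there and the vertices of $V_j$ whose label has $1-\xi$ there. They form an independent set of $H$. Including the color classes, we obtain $O(b)$ independent sets of $H$, and every edge of $H'$ not in $H$ lies inside one of them.

For each of these independent sets, create a new element and add it to $A_w$ for all its members $w$. Then pad the sets $A_w$ with private elements to a common size $a=bc/2+O(b)$. Two of them are now at distance $2a$ if their vertices are adjacent in $H$, and at most $2a-2$ otherwise. So for
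\[
r=2a-2=b^2+O(b\log b)=(1+o(1))\log N,
\]
the clusters are precisely the independent sets of $H$.

The standard reductions from CNF-SAT to \textsc{Independent Set} on graphs of maximum degree $3$ are linear in size: pass to 3-SAT, and use a triangle per clause and an even cycle per variable (cf.~\cite{GJS}). An algorithm as in the statement would therefore solve CNF-SAT in time $2^{L^{\log(2-\varepsilon)+o(1)}}$, contradicting SH.
\end{proof}

\section{RAD-Clusters in Incomplete Data}

\subsection{\Rad{} Parameterized by $r+\lambda$}

We will describe a center by the set of changes that produce it from a nearby vector. It is enough to find the sets of changes that do strictly better than all their proper subsets. We show that there are few such sets and that they can be listed. Working in an abstract setting lets us treat missing entries and larger alphabets together.

\subsubsection{Dominant Sets and Derivations}

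\begin{definition}
A \emph{system} consists of integers $s\ge r\ge1$, a finite universe $U$, and a multiset $\XX$ of $n\ge1$ \emph{items}. Each item $x$ has an integer $\delta_x(\emptyset)$, a set $\supp(x)\subseteq U$ of size at most $s$, and a map $\sigma_x\colon U\to\{-1,0,1\}$ that equals $1$ outside $\supp(x)$. For $B\subseteq U$ let
\[
\delta_x(B)=\delta_x(\emptyset)+\sum_{e\in B}\sigma_x(e),\qquad \cov(B)=\{x\in\XX:\delta_x(B)\le r\}.
\]
A set $C\subseteq U$ is \emph{dominant} if $|\cov(B)|<|\cov(C)|$ for every $B\subsetneq C$.
\end{definition}

The \emph{trace} of $x$ on a set $R$ is $\supp(x)\cap R$. For $K\subseteq B$, the following facts are immediate.
\begin{enumerate}
\item[(F1)] $|\delta_x(B)-\delta_x(K)|\le|B\setminus K|$.
\item[(F2)] If the trace of $x$ on $B\setminus K$ is empty, then $\delta_x(B)=\delta_x(K)+|B\setminus K|$.
\item[(F3)] If $x\in\cov(B)\setminus\cov(K)$, then the trace of $x$ on $B\setminus K$ has more than $|B\setminus K|/2$ elements.
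\end{enumerate}

\begin{definition}
A \emph{derivation} starts with the set $\emptyset$. Each step produces a subset of $U$ of size at most $r$ in one of two ways.
\begin{itemize}
\item \emph{Pick.} Choose earlier sets $Y,Y'$ and produce any set between $Y$ and $Y\cup Y'$. The cost is $2^{|Y'\setminus Y|}$.
\item \emph{Draw.} Choose an earlier set $Y$ and a \emph{pool} $P$, which is either $\XX$ or $\cov(Z)\setminus\cov(Z')$ for earlier sets $Z,Z'$. Choose a set $T$ for which $\deg_P(T)=|\{x\in P:T\subseteq\supp(x)\}|$ is positive, and produce $Y\cup T$. The cost is $\binom{s}{|T|}|P|/\deg_P(T)$.
\end{itemize}
The cost of a sequence of steps is the \emph{product} of their costs.
\end{definition}

\begin{lemma}\label{lem:list}
At most $\Theta\,(\ell+1)(3\ell^3(r+1))^{\ell}$ derivations have at most $\ell$ steps and cost at most $\Theta$. They can be listed in time $(es/r)^r(n+|U|+s+\ell)^{O(1)}$ each.
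\end{lemma}
\begin{proof}
Fix a derivation with fewer than $\ell$ steps, and sum the reciprocal costs of its possible next steps. The picks for a given pair $Y,Y'$ contribute at most $1$. So do the draws for a given set $Y$, pool $P$ and size $\tau\le r$, since $\sum_{|T|=\tau}\deg_P(T)\le\binom s\tau|P|$. The total is at most $\ell^2+\ell(\ell^2+1)(r+1)\le3\ell^3(r+1)$. By induction, the reciprocal costs of all derivations with $j\le\ell$ steps sum to at most $(3\ell^3(r+1))^j$. This gives the count.

Every step costs at least $1$, so depth-first search can abandon a derivation as soon as its cost exceeds $\Theta$. To find the next steps, enumerate the at most $(es/r)^r$ subsets of size at most $r$ of each support, and the at most $2^r$ picks for each pair.
\end{proof}

It remains to show that every dominant set has a short and cheap derivation. For $0<m\le s$ let $E(m)=(2es/m)^m$, an increasing function of $m$. For integers $0\le\tau\le m\le s$ with $m\ge1$ we have
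\begin{equation}\label{eq:E}
2^m\binom s\tau\le E(m)\qquad\text{and}\qquad E(m)>5.
\end{equation}
Moreover, if $m_0\le m$ and $m_{j+1}\le m_j/2$ are positive integers, then
\begin{equation}\label{eq:geom}
\prod_jE(m_j)\le\prod_{j\ge0}E(m/2^j)=E(m)^2\,2^{2m}\le E(m)^3.
\end{equation}

\subsubsection{Climbing Towards a Dominant Set}

Fix a dominant set $C$ with $1\le|C|\le r$. For $B\subseteq C$ let
\[
g(B)=|\cov(C)\setminus\cov(B)|.
\]
Dominance gives $g(B)\ge1$ for $B\ne C$, and $|\cov(B)\setminus\cov(C)|\le g(B)$. By splitting a pool according to membership in $\cov(C)$, we get
\begin{equation}\label{eq:pool}
|\cov(Z)\setminus\cov(Z')|\le g(Z)+g(Z')\qquad\text{for all }Z,Z'\subseteq C.
\end{equation}
The function $g$ need not be monotone. The next lemma shows that a large increase in $g$ can be undone at a cost independent of $n$.

\begin{lemma}[Climbing]\label{lem:climb}
Let $Z\subseteq C$ and $K\subseteq B\subseteq C$, with $g(Z),g(B)\le\gamma$. Let $1\le m\le r$ be an integer with $|B\setminus K|\le m$. There is a set $K'$ with $K\subseteq K'\subseteq B$ and $g(K')\le4\gamma$ that can be derived from $Z$ and $K$ in at most $\log(2r)$ steps and at cost at most $E(m)^6$.
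\end{lemma}
\begin{proof}
Suppose that $g(K)>4\gamma$. Then $m_0=|B\setminus K|\ge1$. By~\eqref{eq:pool}, the pool $P=\cov(Z)\setminus\cov(K)$ has size at most $5g(K)/4$. Of the $g(K)$ items in $\cov(C)\setminus\cov(K)$, all but at most $2\gamma$ lie in both $\cov(Z)$ and $\cov(B)$. So at least $g(K)/2$ items of $P$ lie in $\cov(B)$, and at least $2^{-m_0}g(K)/2$ of these have the same trace $T$ on $B\setminus K$. By (F3), $|T|>m_0/2$. A draw produces $K\cup T$ at cost at most $\frac52\,2^{m_0}\binom s{|T|}\le E(m_0)^2$.

Replace $K$ by $K\cup T$ and repeat until $g(K)\le4\gamma$. Each draw more than halves $|B\setminus K|$, which bounds the number of steps. The cost bound follows from~\eqref{eq:geom}.
\end{proof}

We now fix a chain $\emptyset=B_0\subsetneq B_1\subsetneq\dots\subsetneq B_L=C$. Write $R_j=C\setminus B_j$ and $t_j=|R_j|$. Given $B_{j-1}\ne C$, put
\[
\gamma_j=g(B_{j-1})\ge1,\qquad E_j=E(t_{j-1}).
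\]
Choose a multiset $X_j\subseteq\cov(C)\setminus\cov(B_{j-1})$ of at least $\gamma_j2^{-t_{j-1}}$ items that have the same trace $S_j$ on $R_{j-1}$. Let $B_j$ be the set given by Lemma~\ref{lem:climb} for $Z=B_{j-1}$, $K=B_{j-1}\cup S_j$, $B=C$ and $\gamma=\gamma_j$. The chain has the following properties.
\begin{enumerate}
\item[(C1)] $t_j<t_{j-1}/2$, by (F3). In particular $L\le\log(2r)$.
\item[(C2)] $g(B_j)\le4\gamma_j$.
\item[(C3)] $B_j$ can be derived from $B_{j-1}$ and $B_{j-1}\cup S_j$ in at most $\log(2r)$ steps and at cost at most $E_j^6$.
\item[(C4)] Every item of $X_j$ has empty trace on $R_j$.
\end{enumerate}
We also set $\gamma_0=n$ and $E_0=1$.

\subsubsection{Telescoping the Costs}

Drawing each $S_j$ from $\XX$ could cost a factor $n$ every time. To avoid this, we follow the items of $X_i$ backwards along the chain. At each link there are two possibilities. Either many of these items lie in a small pool, or their trace reveals enough of the link that the rest of it is cheap to find.

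\begin{lemma}\label{lem:jump}
For every $i\in[L]$ there is $p\in\{0,\dots,i-1\}$ such that $B_{p+1},\dots,B_i$ can be derived from $B_0,\dots,B_p$ in $O((i-p)\log(2r))$ steps and at cost at most
\[
\frac{\gamma_p}{\gamma_i}\;E_p^5\prod_{j=p+1}^iE_j^{18}.
\]
\end{lemma}
\begin{proof}
\emph{Finding $p$.} We consider $j=i-1,i-2,\dots$ in turn, maintaining a multiset $X\subseteq X_i$ that only shrinks. On arrival at $j$ it satisfies the invariant
\begin{equation}\label{eq:inv}
X\cap\cov(B_j)=\emptyset,\qquad |X|\ge\gamma_i4^{-t_j},\qquad\text{all items of $X$ have the same trace on $R_j$}.
\end{equation}
For $j=i-1$ this holds with $X=X_i$. If we arrive at $j=0$, we stop with $p=0$.

For $j\ge1$, split $X$ according to the trace on $B_j\setminus B_{j-1}$ and membership in $\cov(B_{j-1})$, and keep a largest part. Let $A_j$ be its trace on $B_j\setminus B_{j-1}$. There are at most $2^{t_{j-1}-t_j+1}\le4^{t_{j-1}-t_j}$ parts, so now $|X|\ge\gamma_i4^{-t_{j-1}}$. By (C2), Lemma~\ref{lem:climb} applies with $Z=B_{j-1}$, $K=B_{j-1}\cup A_j$, $B=B_j$ and $\gamma=4\gamma_j$. It gives a set $K_j$ with
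\[
B_{j-1}\cup A_j\subseteq K_j\subseteq B_j,\qquad g(K_j)\le16\gamma_j,
\]
which can be derived from $B_{j-1}$ and $B_{j-1}\cup A_j$ at cost at most $E_j^6$. We distinguish three cases.
\begin{enumerate}
\item[(a)] If $X\subseteq\cov(B_{j-1})$, stop with $p=j$ and $Z^*=B_{j-1}$.
\item[(b)] Otherwise, if $|B_j\setminus K_j|\ge t_j$, stop with $p=j$ and $Z^*=K_j$. Here $X\subseteq\cov(Z^*)$ as well. Indeed, every $x\in X$ has empty trace on $B_j\setminus K_j$ and lies in $\cov(C)$, so (F2) and (F1) give
\[
\delta_x(K_j)\le\delta_x(B_j)-t_j\le\delta_x(C)\le r.
\]
\item[(c)] Otherwise $X\cap\cov(B_{j-1})=\emptyset$, so~\eqref{eq:inv} holds for $j-1$ and we continue. In this case $X_j\subseteq\cov(K_j)$. Indeed, $|B_j\setminus K_j|<t_j$, so for $x\in X_j$, (F1) followed by (C4) and (F2) gives
\[
\delta_x(K_j)\le\delta_x(B_j)+t_j=\delta_x(C)\le r.
\]
\end{enumerate}
Let $T$ be the common trace on $R_p$ of the final multiset $X$. Case (c) occurred at every $j$ with $p<j<i$, and for these $j$ we have $T\cap(B_j\setminus B_{j-1})=A_j$. Moreover, $T\cap R_{i-1}=S_i$.

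\emph{Deriving $T$.} If $p=0$, draw $T$ from the pool $\XX$, with $Y=\emptyset$. By~\eqref{eq:E} the cost is at most
\[
\binom s{|T|}\frac{n\,4^{t_0}}{\gamma_i}\le\frac{\gamma_0}{\gamma_i}E_1^2.
\]
If $p\ge1$, first pick $Z^*$ between $B_{p-1}$ and $B_p$, at cost at most $E_p$. The pool $\cov(Z^*)\setminus\cov(B_p)$ contains $X$. By~\eqref{eq:pool} and (C2), its size is at most $16\gamma_p+4\gamma_p$. Drawing $T$ from it costs at most
\[
\binom s{|T|}\frac{20\gamma_p\,4^{t_{p-1}}}{\gamma_i}\le\frac{\gamma_p}{\gamma_i}E_p^4.
\]

\emph{Deriving the links.} For $j=p+1,\dots,i-1$ in this order, do the following.
\begin{enumerate}
\item Pick $B_{j-1}\cup A_j$ using $B_{j-1}$ and $T$, at cost at most $2^{t_{j-1}}\le E_j$.
\item Derive $K_j$, at cost at most $E_j^6$.
\item Draw $B_{j-1}\cup S_j$ using the pool $\cov(K_j)\setminus\cov(B_{j-1})$. This pool contains $X_j$ by (c), and has size at most $17\gamma_j$ by~\eqref{eq:pool}. The cost is at most $17\cdot2^{t_{j-1}}\binom s{|S_j|}\le E_j^3$.
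\item Derive $B_j$ by (C3), at cost at most $E_j^6$.
\end{enumerate}
Finally, pick $B_{i-1}\cup S_i$ using $B_{i-1}$ and $T$, and derive $B_i$ by (C3). This costs at most $E_i^7$. Each link takes $O(\log(2r))$ steps and costs at most $E_j^{16}$, which proves the lemma.
\end{proof}

\begin{theorem}\label{thm:dominant}
Given a system, one can compute in time $(2s/r)^{O(r)}(n+|U|)^{O(1)}$ a family of at most $(2s/r)^{O(r)}\,n$ sets that includes every dominant set of size at most $r$.
\end{theorem}
\begin{proof}
Let $C\neq\emptyset$ be such a set. Apply Lemma~\ref{lem:jump} to $i=L$, then to the resulting $p$, and so on until $p=0$. Concatenating the pieces in reverse order gives a derivation of $C$ with $O(\log^2(2r))$ steps. The ratios $\gamma_p/\gamma_i$ multiply to $\gamma_0/\gamma_L\le n$. Each $j\in[L]$ lies in exactly one of the intervals $(p,i]$, and equals $p$ for at most one of them. By (C1) and~\eqref{eq:geom}, the total cost is at most
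\[
n\prod_{j=1}^LE_j^{23}\le n\,E(r)^{69}=(2s/r)^{O(r)}\,n.
\]
We list all derivations within these bounds by Lemma~\ref{lem:list} and output their last sets, including $\emptyset$. The additional factor in that lemma is $2^{O(\log^3(2r))}=2^{O(r)}$.
\end{proof}

\subsubsection{From Dominant Sets to Centers}

We now allow the known entries and the center to come from an alphabet $\Sigma$ of size $q\ge2$.

\begin{theorem}\label{thm:rad}
\Rad{} over an alphabet of size $q$ can be solved in time
\[
(q(\lambda+2))^{O(r)}\,(q(r+2))^{O(\lambda)}\,(nd)^{O(1)}.
\]
In particular, it is FPT in $r+\lambda$ on binary data, and \textsc{Closest String with Outliers} can be solved in time $q^{O(r)}(nd)^{O(1)}$.
\end{theorem}
\begin{proof}
We produce candidate centers and return the one that covers the most rows. The first candidate is a center covering as many rows of $D$ as possible. It is found by dynamic programming over the coordinates. A state records the distances to the rows of $D$ so far, truncated at $r+1$, so there are at most $(r+2)^\lambda$ states. This candidate is optimal unless some optimal center $c$ covers an ordinary row. Assume the latter.

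Guess the completion $v$ of that row which agrees with $c$ on the missing entries. There are at most $nq^\lambda$ possibilities, and $\delta(v,c)\le r$. For $r=0$ we have found $c$, so let $r\ge1$. Let $I$ be the union of the sets $\Delta(z,v)$ over all $z\in D$ with $\delta(z,v)\le2r$. Then $|I|\le2r\lambda$. Guess the vector $w$ that agrees with $c$ on $I$ and with $v$ elsewhere. Since it differs from $v$ in at most $r$ coordinates, there are $(q(\lambda+2))^{O(r)}$ possibilities.

Define a system with universe $U=\{(i,a):i\in[d]\setminus I,\ a\in\Sigma\setminus\{w[i]\}\}$ and $s=q(2r+\lambda)$. Its items are the ordinary rows $x$ with $\delta(x,w)\le2r$. For each of them, put $\delta_x(\emptyset)=\delta(x,w)$,
\[
\supp(x)=\{(i,a)\in U:x[i]\ne w[i]\},\qquad
\sigma_x(i,a)=\begin{cases}-1&\text{if }x[i]=a,\\ \phantom{-}1&\text{if }x[i]=w[i],\\ \phantom{-}0&\text{otherwise.}\end{cases}
\]
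Missing entries count as different from $w[i]$ here, and $|\supp(x)|\le s$. If $B\subseteq U$ has at most one pair per coordinate, let $w_B$ be the vector obtained from $w$ by writing $a$ in coordinate $i$ for each $(i,a)\in B$. Then $\delta_x(B)=\delta(x,w_B)$. We take as candidates the vectors $w_B$ for all such sets $B$ in the family of Theorem~\ref{thm:dominant}.

Write $c=w_{C_0}$, so that $|C_0|\le r$. Let $C\subseteq C_0$ be inclusion-minimal such that $w_C$ is optimal. It suffices to show that $C$ is dominant. For every $B\subseteq C$, the vector $w_B$ is within distance $r$ of both $v$ and $w$. Hence the ordinary rows covered by $w_B$ are exactly those in $\cov(B)$.

If $w_C$ covers a row $z\in D$, then $\delta(z,v)\le2r$. Thus, outside $I$, every known entry of $z$ agrees with $w$. Undoing changes of $C$ cannot increase the distance to $z$, so $w_B$ covers $z$ for every $B\subseteq C$. For $B\subsetneq C$, the center $w_B$ covers fewer rows than $w_C$, but at least as many rows of $D$. Therefore $|\cov(B)|<|\cov(C)|$, as required.

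The running time follows from $(2s/r)^{O(r)}\le(q(\lambda+2))^{O(r)}$.
\end{proof}

\subsection{\Rad{} Parameterized by $k$}

\begin{theorem}\label{thm:radk}
\Rad{} is \textnormal{W[1]}-hard parameterized by $k$, even on complete binary data.
\end{theorem}
\begin{proof}
We reduce from \textsc{Clique}. Let $G$ have vertex set $[N]$ and $m\ge\binom k2$ edges. We may assume that $k\ge3$ is odd, adding a universal vertex and increasing $k$ by one if necessary. We write vectors over $\{-1,1\}$, so that $\delta(x,c)=(d-\langle x,c\rangle)/2$.

\emph{Almost independent signs.} We use the powering construction of~\cite{AGHP}. Let $b$ be least with $2^b>4^{k+1}kmN$, and put $\theta=2^kN/2^b$. Identify the field $F$ of order $2^b$ with $\mathbb F_2^b$. For $\omega=(a,y)\in\Omega=F\times F$ and $w\in[N]$, let $\chi_w(\omega)=(-1)^{a^w\cdot\,y}$, where the dot is the inner product over $\mathbb F_2$.

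Fix at most $k$ distinct vertices $w$. Their powers $a^w$ are linearly dependent over $\mathbb F_2$ only if $a$ is a root of one of fewer than $2^k$ nonzero polynomials of degree at most $N$. This happens for at most a $\theta$-fraction of all $a$. For every other $a$, their signs $\chi_w$ are independent and uniform as $y$ varies. So if a function of these signs has absolute value at most $\kappa$, its average over $\Omega$ is within $2\kappa\theta$ of its expectation under independent uniform signs.

\emph{The instance.} There is a row $x_w$ for each vertex $w$, and a coordinate $(e,\omega)$ for each edge $e$ and each $\omega\in\Omega$. For $e=uv$ with $u<v$, set
\[
x_v[e,\omega]=\chi_u(\omega),\qquad x_w[e,\omega]=\chi_w(\omega)\quad\text{for }w\ne v.
\]
Thus $d=m|\Omega|=2^{O(k)}N^{O(1)}$. Let $S$ be a set of $k$ vertices. In the coordinates of an edge $e\not\subseteq S$, the rows of $S$ carry the signs of $k$ distinct vertices. If $e\subseteq S$, they carry the signs of $k-1$ distinct vertices, with the same sign in both ends of $e$.

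Let $\epsilon_1,\dots,\epsilon_k$ be independent uniform signs and $Y=\epsilon_3+\dots+\epsilon_k$. Define $\mu$ and $\eta$ by
\[
\mu=\EE|\epsilon_1+\epsilon_2+Y|,\qquad \mu+\eta=\EE|2\epsilon_1+Y|.
\]
We have $\mu=\frac12\EE|Y|+\frac12(\mu+\eta)$ and $\mu+\eta=\EE\max\{|Y|,2\}$. Since $Y$ is odd, it follows that $\eta=\frac12\Pr[|Y|=1]\ge2^{-k}$. Hence $4m\theta<\eta/k$. Put
\[
\tau=\frac1k\left(m\mu+\binom k2\eta\right),\qquad r=\left\lfloor\frac{d-|\Omega|(\tau-2m\theta)}2\right\rfloor.
\]
As $\tau\le m$, we have $r\ge0$. We claim that the rows of $S$ can be covered by one center exactly when $S$ is a clique.

Suppose that $S$ is not a clique. For every center $c$,
\[
\sum_{w\in S}\langle x_w,c\rangle\le\sum_{e,\omega}\Bigl|\sum_{w\in S}x_w[e,\omega]\Bigr|\le|\Omega|\,(k\tau-\eta+2km\theta).
\]
So some $w\in S$ has $\langle x_w,c\rangle\le|\Omega|(\tau-\eta/k+2m\theta)<|\Omega|(\tau-2m\theta)$, which means $\delta(x_w,c)>r$.

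Suppose that $S$ is a clique, and let $c$ be the coordinatewise majority of its rows. Under independent uniform signs, the sum $\sum_e\EE\bigl[x_w[e,\cdot]\,c[e,\cdot]\bigr]$ is the same for all $w\in S$, because every pair in $S$ is an edge. These $k$ sums add up to $m\mu+\binom k2\eta$, so each equals $\tau$. Hence $\langle x_w,c\rangle\ge|\Omega|(\tau-2m\theta)$ and $\delta(x_w,c)\le r$ for every $w\in S$.
\end{proof}

\section{Concluding Remarks}

The diameter and radius problems are tractable for the same combinations of $k$, $r$ and $\lambda$, but at very different costs. On complete binary data, radius $r$ can be handled with a factor $2^{O(r)}$, whereas under SH the best possible factor for diameter $r$ is $2^{2^{r+o(r)}}$.

Several quantitative questions remain. The constant in our bound $2^{O(r)}$ is large, and we do not know whether outliers force a larger base than \textsc{Closest String} does. We have not shown that the dependence on $\lambda$ is optimal in either algorithm. Finally, the bound of Theorem~\ref{thm:dominant} counts items with multiplicity, so it does not give fixed-parameter tractability when the rows carry weights written in binary.

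\end{document}
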